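\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Tr}{Tr}

\title{The sharp Chang--Marshall inequality\\for orthonormal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If $F_1,\dots,F_N$ are analytic in the unit disk, vanish at the origin and are orthonormal for the Dirichlet integral, we show that the boundary mean of $\exp(\sum|F_j|^2)$ is at most $\exp(1+\frac12+\dots+\frac1N)$, and we find all cases of equality. The case $N=1$ is a recent theorem of Frank and Ivanisvili. We also allow their order of vanishing to be any positive real number, and recover the Lebedev--Milin inequality as it tends to zero. The proof rests on a spectral formula for the entropy. Moreover, we prove that the Frank--Ivanisvili inequality is stable with optimal exponent six, and that the constant $e$ persists when the Dirichlet integral is replaced by the area of the image, counted without multiplicity.
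\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification.} Primary 30A10; Secondary 30H25, 46E35, 47B35.

\noindent\emph{Key words and phrases.} Chang--Marshall inequality, orthonormal functions, trace formula, stability, harmonic majorant.

\section{Introduction and main results}

Let $\D$ be the unit disk, $\T$ its boundary and $\mu$ normalized arclength on $\T$. We write $\|\cdot\|_{L^p}$ for the norm in $L^p(\mu)$. For $f=\sum a_nz^n$ analytic in $\D$, put
\[
D(f):=\frac1\pi\int_\D|f'|^2\dd A=\sum_{n\ge1}n|a_n|^2,
\qquad J(f):=\int_\T e^{|f|^2}\dd\mu ,
\]
where boundary values are radial limits. Frank and Ivanisvili \cite{FI} proved that if $F$ vanishes to order $m\ge1$ at the origin and $D(F)\le1$, then
\begin{equation}\label{eq:FI}
J(F)\le e^{D(F)/m},
\end{equation}
with equality only for monomials. We shall extend \eqref{eq:FI} from one function to orthonormal systems, and from integer to real $m$.

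For real $m>0$, let $\cH_m$ be the Dirichlet space $\{f:D(f)<\infty\}$ with the inner product
\[
\langle f,g\rangle_m:=\sum_{n\ge0}(m+n)a_n\overline{b_n},\qquad f=\sum a_nz^n,\quad g=\sum b_nz^n .
\]
Thus $\|f\|_m^2=D(f)+m\|f\|_{L^2}^2$. If $m$ is an integer, then $\|f\|_m^2=D(z^mf)$.

\begin{theorem}\label{thm:main}
Let $m>0$ be real, let $f_0,\dots,f_{N-1}$ be orthonormal in $\cH_m$, and let $1\ge d_0\ge\dots\ge d_{N-1}>d_N=0$. Then
\begin{equation}\label{eq:main}
\int_\T\exp\Bigl(\sum_{j=0}^{N-1}d_j|f_j|^2\Bigr)\dd\mu\le\exp\Bigl(\sum_{j=0}^{N-1}\frac{d_j}{m+j}\Bigr).
\end{equation}
Equality holds if and only if, for every $k$ with $d_k>d_{k+1}$, the functions $f_0,\dots,f_k$ span the polynomials of degree at most $k$.
\end{theorem}

For $N=1$ and integer $m$ this is \eqref{eq:FI}, with $F=\sqrt{d_0}\,z^mf_0$. The restriction $d_0\le1$ is necessary. Indeed, if $f_0$ is the normalized reproducing kernel $c_r\sum r^nz^n/(m+n)$, then $|f_0|^2\ge\log\frac1{1-r}-C$ on an arc of length $1-r$, so for $d_0>1$ the left side of \eqref{eq:main} is unbounded as $r\uparrow1$.

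We single out three consequences, in which $\langle\cdot,\cdot\rangle_0$ denotes the sesquilinear form of $D$. The first is the case $m=1$, $d_j=1$.

\begin{corollary}\label{cor:system}
If $F_j(0)=0$ and $\langle F_j,F_k\rangle_0=\delta_{jk}$ for $1\le j,k\le N$, then
\[
\int_\T\exp\Bigl(\sum_{j=1}^N|F_j|^2\Bigr)\dd\mu\le\exp\Bigl(1+\frac12+\dots+\frac1N\Bigr),
\]
with equality if and only if the $F_j$ have the same span as $z,\dots,z^N$.
\end{corollary}

The right side grows only linearly in $N$, although the exponent on the left contains $N$ terms, each at the critical threshold. The second consequence is the case $N=1$, with $m$ chosen so that $\|f\|_m=1$.

\begin{corollary}\label{cor:single}
If $f$ is analytic in $\D$ and $D(f)<1$, then
\begin{equation}\label{eq:single}
\log\int_\T e^{|f|^2}\dd\mu\le\frac{\|f\|_{L^2}^2}{1-D(f)},
\end{equation}
with equality if and only if $f$ is constant.
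\end{corollary}

If $F$ vanishes to order $m$, we can take $f=F/z^m$ and obtain
\[
\log J(F)\le\frac{\|F\|_{L^2}^2}{1-D(F)+m\|F\|_{L^2}^2}
\qquad\text{whenever}\quad D(F)<1+m\|F\|_{L^2}^2 .
\]
This range is larger than the one in \eqref{eq:FI}. For $D(F)<1$ the bound is also strictly smaller than $D(F)/m$, unless $F$ is a monomial. The third consequence is the limit $m\downarrow0$.

\begin{corollary}\label{cor:LM}
Let $N\ge0$ and $D(u)<\infty$. If $\langle f_j,f_k\rangle_0=\delta_{jk}$ and $f_j(0)+\langle f_j,u\rangle_0=0$ for $1\le j,k\le N$, then
\[
\log\int_\T\exp\Bigl(2\Rea u+\sum_{j=1}^N|f_j|^2\Bigr)\dd\mu\le2\Rea u(0)+D(u)+\sum_{j=1}^N\frac1j .
\]
\end{corollary}

For $N=0$ this is the Lebedev--Milin inequality \cite[Chapter 5]{Du}, and for $u=0$ it is Corollary~\ref{cor:system}.

Our method also yields a remainder term in \eqref{eq:FI}. It is of order six in the distance to the optimizers.

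\begin{theorem}\label{thm:stab}
For each integer $m\ge1$ there is $c_m>0$ such that every analytic $F$ that vanishes to order at least $m$ at the origin and has $D(F)=1$ satisfies
\[
e^{1/m}-J(F)\ge c_m\inf_{\alpha\in\R}D\Bigl(F-\frac{e^{i\alpha}z^m}{\sqrt m}\Bigr)^3 .
\]
The exponent $3$ cannot be replaced by a smaller one.
\end{theorem}

Finally, for a single function, multiplicities may be discarded altogether. We write $|E|$ for the area of $E\subset\C$.

\begin{theorem}\label{thm:area}
Let $F$ be analytic in $\D$ with $F(0)=0$ and $A:=|F(\D)|/\pi\le1$. Then
\[
J(F)\le e^{A},
\]
with equality if and only if $F$ is a constant multiple of an inner function.
\end{theorem}

Here $A\le D(F)$, and $D(F)$ may be infinite. We have not found a common extension of Theorems~\ref{thm:main} and~\ref{thm:area}. In particular, we do not know whether Corollary~\ref{cor:system} holds for $N\ge2$ on multiply connected domains, with harmonic measure in place of $\mu$.

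\subsection*{Earlier work}

Chang and Marshall \cite{CM} proved that $J$ is bounded on $\{F(0)=0,\ D(F)\le1\}$. That the best bound is $e$ was conjectured by Andreev and Matheson \cite{AM} and established in \cite{FI}, by showing that $J$ is monotone under normalized dilations. Ess\'en \cite{Es} proved boundedness of $J$ under the weaker hypothesis of Theorem~\ref{thm:area}, with an unspecified constant. Theorem~\ref{thm:area} supplies the optimal constant in his theorem. By Jensen's inequality it contains the bound $\|F\|_{L^2}^2\le|F(\D)|/\pi$ of Alexander, Taylor and Ullman \cite{ATU}; see \cite{Sa} for other powers.

Sobolev inequalities for functions that are orthonormal in the energy space go back to Lieb \cite{Li}. Nguyen and Tran \cite{NT} recently obtained Moser--Trudinger inequalities of this kind in $H^1(\R^2)$, with the optimal order of growth in $N$. The passage to real $m$ amounts to subtracting a multiple of the $L^2$ norm from the energy, as was done for Moser's inequality in \cite{AD,Ti}. Replacing $f$ by $\varepsilon f$ in \eqref{eq:single} and comparing terms of order $\varepsilon^4$ gives $\|f\|_{L^4}^4\le\|f\|_{L^2}^2(\|f\|_{L^2}^2+2D(f))$, the sharp inequality of G\'erard and Grellier \cite{GG}. Degenerate stability of order four is known for certain Sobolev inequalities \cite{Fr}.

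\subsection*{Strategy of the proof}

The proof of Theorem~\ref{thm:main} is independent of \cite{FI}. To a probability density $\rho$ on $\T$ we attach the eigenvalues $\lambda_0\ge\lambda_1\ge\dots$ of the form $\int\rho|f|^2\dd\mu$ on $\cH_m$, and we prove that
\begin{equation}\label{eq:twofacts}
\lambda_j\ge\frac1{m+j}\quad\text{for all }j,\qquad
\sum_{j\ge0}\Bigl(\lambda_j-\frac1{m+j}\Bigr)=\int_\T\rho\log\rho\dd\mu .
\end{equation}
Since all terms of the series are nonnegative, every partial sum is bounded by the entropy. This is the dual form of \eqref{eq:main}.

The first fact in \eqref{eq:twofacts} is a reformulation of an eigenvalue bound for the Benjamin--Ono Lax operator, which follows from the work of G\'erard and Kappeler \cite{GK}. The polynomials that describe its equality case correspond to their finite gap potentials. In Section~\ref{sec:operator} we give a direct proof with a remainder term. The second fact, proved in Section~\ref{sec:trace}, is a counterpart for analytic functions of Morpurgo's formula \cite{Mo}, which expresses regularized traces on spheres through the logarithmic Hardy--Littlewood--Sobolev functional. The reparametrization used there is familiar from the Steklov problem; see \cite{JS}.

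Section~\ref{sec:proof} contains the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:LM}. Theorems~\ref{thm:stab} and~\ref{thm:area} are proved in Sections~\ref{sec:stab} and~\ref{sec:area}, and these two proofs do use ideas from \cite{FI}.

\section{An auxiliary operator}\label{sec:operator}

Fix $m>0$ and put $\nu_j:=1/(m+j)$. By a \emph{density} we mean a function $0\le\rho\in L^2(\mu)$ with $\int\rho\dd\mu=1$. Since $\cH_m$ embeds compactly into $L^4(\mu)$, the formula
\[
\langle T_\rho f,g\rangle_m=\int_\T\rho f\overline g\dd\mu
\]
defines a compact operator $T_\rho\ge0$ on $\cH_m$, which is norm continuous in $\rho\in L^2$. Let $\lambda_0\ge\lambda_1\ge\dots$ be its eigenvalues, repeated according to multiplicity. For $\rho\equiv1$ they are the numbers $\nu_j$, with eigenfunctions $z^j$. We set
\[
U(z):=\sum_{k\ge1}\frac{\hat\rho(k)}k\,z^k .
\]
This function is analytic in $\D$ and continuous in $\overline\D$, and its boundary values lie in the Sobolev space $W^{1,2}(\T)$. With $\partial:=-i\,\mathrm d/\mathrm d\theta$ we have $\partial(U-\overline U)=\rho-1$ on $\T$.

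\begin{lemma}\label{lem:lower}
Let $j\ge0$ and $t:=m+j$. There is a polynomial $p\ne0$ of degree at most $j$ such that, with $p^*(z):=z^j\overline{p(1/\overline z)}$,
\begin{equation}\label{eq:lower}
D(e^{tU}p^*)\le(t\lambda_j-1)\,\|e^{tU}p\|_m^2 .
\end{equation}
In particular, $\lambda_j\ge\nu_j$. If $\lambda_j=\nu_j$, then $e^{-tU}$ is a polynomial of degree at most $j$.
\end{lemma}

\begin{proof}
For a polynomial $p$ of degree at most $j$, let $h:=e^{tU}p$ and $h^*:=e^{tU}p^*$. On $\T$ we have $h=\Theta\,\overline{h^*}$, where $\Theta:=z^je^{t(U-\overline U)}$ satisfies
\[
|\Theta|=1,\qquad\overline\Theta\,\partial\Theta=j+t(\rho-1)=t\rho-m .
\]
Therefore
\[
D(h)=\int_\T\overline h\,\partial h\dd\mu=\int_\T(t\rho-m)|h|^2\dd\mu-D(h^*),
\]
that is, $D(h^*)=t\langle T_\rho h,h\rangle_m-\|h\|_m^2$. The functions $h$ form a space of dimension $j+1$. Hence some $h\ne0$ is orthogonal to the first $j$ eigenfunctions of $T_\rho$, and then $\langle T_\rho h,h\rangle_m\le\lambda_j\|h\|_m^2$. This proves \eqref{eq:lower}. If $t\lambda_j=1$, then $e^{tU}p^*$ is a nonzero constant, which gives the last assertion.
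\end{proof}

\begin{lemma}\label{lem:rigid}
If $\lambda_j=\nu_j$ and $\lambda_{j+1}=\nu_{j+1}$ for some $j$, then $\rho\equiv1$.
\end{lemma}

\begin{proof}
Let $t=m+j$. By Lemma~\ref{lem:lower}, $P:=e^{-tU}$ and $Q:=e^{-(t+1)U}$ are polynomials, and $\deg P\le j<t$. The identity of rational functions $(t+1)P'/P=tQ'/Q$ gives, at infinity, $(t+1)\deg P=t\deg Q$. So the integer $\deg Q-\deg P=(\deg P)/t$ lies in $[0,1)$. Thus $P$ is constant and $U\equiv0$.
\end{proof}

\section{A trace formula for the entropy}\label{sec:trace}

We need a standard fact from perturbation theory, whose proof we include.

\begin{lemma}\label{lem:trace}
Let $K_0,K_1\ge0$ be compact operators of infinite rank such that $R:=K_1-K_0$ is trace class. Then their decreasingly ordered eigenvalues satisfy
\[
\lim_{n\to\infty}\sum_{j<n}\bigl(\lambda_j(K_1)-\lambda_j(K_0)\bigr)=\Tr R .
\]
\end{lemma}

\begin{proof}
Let $K_\tau:=K_0+\tau R$ for $0\le\tau\le1$. By Ky Fan's principle, $S_n(\tau):=\sum_{j<n}\lambda_j(K_\tau)$ is the maximum of $\Tr(PK_\tau)$ over orthogonal projections $P$ of rank $n$. Hence $S_n$ is Lipschitz. Wherever it is differentiable, $S_n'(\tau)=\Tr(P_{n,\tau}R)$, where $P_{n,\tau}$ projects onto the first $n$ eigenvectors of $K_\tau$. These projections increase to the projection onto $(\ker K_\tau)^\perp$. For $0<\tau<1$ we have $\ker K_\tau=\ker K_0\cap\ker K_1\subset\ker R$, and so $\Tr(P_{n,\tau}R)\to\Tr R$. Since $|\Tr(P_{n,\tau}R)|\le\Tr|R|$, we conclude by integrating in $\tau$.
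\end{proof}

\begin{proposition}\label{prop:trace}
For every density $\rho$,
\begin{equation}\label{eq:trace}
\sum_{j\ge0}(\lambda_j-\nu_j)=\int_\T\rho\log\rho\dd\mu .
\end{equation}
\end{proposition}

\begin{proof}
Assume first that $\rho$ is smooth and positive. Let $\psi$ be the inverse of $x\mapsto\int_0^x\rho(e^{i\theta})\dd\theta$. It is an increasing diffeomorphism of $\R$ with $\psi(s+2\pi)=\psi(s)+2\pi$. Define
\[
B_\rho:\cH_m\to L^2\bigl((0,2\pi),\tfrac{\mathrm ds}{2\pi}\bigr),\qquad
(B_\rho f)(s):=e^{im\psi(s)}f(e^{i\psi(s)}).
\]
A change of variables gives $B_\rho^*B_\rho=T_\rho$, so the nonzero eigenvalues of $B_\rho B_\rho^*$ are the $\lambda_j$. Using the orthonormal basis $z^n/\sqrt{m+n}$ of $\cH_m$, we see that $B_\rho B_\rho^*$ has the integral kernel $k(\psi(s)-\psi(s'))$, where
\[
k(x):=\sum_{n\ge0}\frac{e^{i(m+n)x}}{m+n}.
\]
Consequently, $R:=B_\rho B_\rho^*-B_1B_1^*$ has the kernel
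\[
R(s,s')=k(\psi(s)-\psi(s'))-k(s-s').
\]

By Abel summation, $k$ is smooth off $2\pi\Z$ with $k'(x)=ie^{imx}/(1-e^{ix})$. As $k'(x)+1/x$ is analytic near $0$, there are constants $c_\pm$ and a function $a$, analytic near $0$, such that
\[
k(x)=-\log|x|+c_\pm+a(x)\qquad\text{for small }\pm x>0 .
\]
The numbers $\psi(s)-\psi(s')$ and $s-s'$ have the same sign, so the constants cancel. Near the diagonal we are left with
\[
R(s,s')=-\log\frac{\psi(s)-\psi(s')}{s-s'}+a(\psi(s)-\psi(s'))-a(s-s'),
\]
which is smooth. Since $k(x+2\pi)=e^{2\pi im}k(x)$, the function $e^{-im(s-s')}R(s,s')$ is $2\pi$-periodic in each variable. Its only possible singularities are at $s-s'\in2\pi\Z$, so it is smooth on the torus. Therefore $R$ is trace class, and
\[
\Tr R=\int_0^{2\pi}R(s,s)\,\frac{\mathrm ds}{2\pi}
=-\int_0^{2\pi}\log\psi'(s)\,\frac{\mathrm ds}{2\pi}=\int_\T\rho\log\rho\dd\mu .
\]
Now \eqref{eq:trace} follows from Lemma~\ref{lem:trace}.

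For a general density, denote the left side of \eqref{eq:trace} by $E(\rho)$; its terms are nonnegative by Lemma~\ref{lem:lower}. The Poisson means $\rho_r$ are smooth positive densities that tend to $\rho$ in $L^2$ as $r\uparrow1$. Hence $E(\rho_r)\to\int\rho\log\rho\dd\mu$, and Fatou's lemma gives $E(\rho)\le\lim E(\rho_r)$. On the other hand, $T_{\rho_r}$ is an average of conjugates of $T_\rho$ by rotations, which are unitary on $\cH_m$. By Ky Fan's principle, $E(\rho_r)\le E(\rho)$. This completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Put $V:=\sum_{j<N}d_j|f_j|^2$, and $d_j:=0$ for $j\ge N$. For any density $\rho$, summation by parts and Ky Fan's principle give
\begin{equation}\label{eq:kyfan}
X:=\sum_jd_j\lambda_j-\int_\T\rho V\dd\mu
=\sum_{k<N}(d_k-d_{k+1})\sum_{j\le k}\bigl(\lambda_j-\langle T_\rho f_j,f_j\rangle_m\bigr)\ge0 .
\end{equation}
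By Proposition~\ref{prop:trace} and Lemma~\ref{lem:lower},
\begin{equation}\label{eq:deficit}
\sum_jd_j\nu_j-\int_\T\rho\,(V-\log\rho)\dd\mu=X+\sum_{j\ge0}(1-d_j)(\lambda_j-\nu_j)\ge0 .
\end{equation}
Choose $\rho=e^{\min\{V,M\}}/Z_M$, where $Z_M$ is the normalizing constant. Then $V-\log\rho\ge\log Z_M$, so $\log Z_M\le\sum d_j\nu_j$. Letting $M\to\infty$ proves \eqref{eq:main}.

Every $f\in\cH_m$ is the sum of a polynomial and a function of arbitrarily small norm. Hence \eqref{eq:main} with $N=1$ shows that
\begin{equation}\label{eq:allp}
e^{|f|^2}\in L^p(\mu)\qquad\text{for all }f\in\cH_m\text{ and }p<\infty .
\end{equation}
In particular, $\rho:=e^V/\int e^V\dd\mu$ is a density. For this choice, the left side of \eqref{eq:deficit} equals $\sum d_j\nu_j-\log\int e^V\dd\mu$.

Suppose that equality holds in \eqref{eq:main}. Then $X=0$ and $\lambda_j=\nu_j$ for all $j\ge N$, so $\rho\equiv1$ by Lemma~\ref{lem:rigid}. The eigenvalues of $T_1$ are simple. Thus the inner sum in \eqref{eq:kyfan} vanishes only if $f_0,\dots,f_k$ have the same span as $1,\dots,z^k$, and this must happen whenever $d_k>d_{k+1}$. Conversely, under this condition $\sum_{j\le k}|f_j|^2=\sum_{j\le k}\nu_j$ on $\T$ for each such $k$. Then $V\equiv\sum d_j\nu_j$, and equality holds. \qed

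\begin{proof}[Proof of Corollary \ref{cor:LM}]
We may assume that $u(0)=0$. Let $g:=1+mu$. As $m\downarrow0$,
\[
\|g\|_m^2=m+m^2D(u)+O(m^3),\qquad
\langle f_j,g\rangle_m=m\bigl(f_j(0)+\langle f_j,u\rangle_0\bigr)+O(m^2)=O(m^2),
\]
and $\langle f_j,f_k\rangle_m=\delta_{jk}+O(m)$. Let $h_0,\dots,h_N$ be obtained from $g,f_1,\dots,f_N$ by the Gram--Schmidt process in $\cH_m$. The projection of $f_j$ onto $g$ is $O(m)\,g$. Hence, almost everywhere on $\T$,
\[
h_j\to f_j\quad(j\ge1),\qquad|h_0|^2-\frac1m\to2\Rea u-D(u).
\]
Apply Theorem~\ref{thm:main} to $h_0,\dots,h_N$ with all weights equal to $1$, divide by $e^{1/m}$ and use Fatou's lemma.
\end{proof}

\section{Proof of Theorem \ref{thm:stab}}\label{sec:stab}

Write $F=z^mf$, so that $\|f\|_m=1$, and let
\[
\delta:=\frac1m-\log J(f),\qquad\varepsilon:=\sqrt{1-m|f(0)|^2}=\|f-f(0)\|_m .
\]
The difference $e^{1/m}-J(F)$ is comparable to $\delta$, and the infimum in the theorem, without the cube, equals $2-2\sqrt{1-\varepsilon^2}\in[\varepsilon^2,2\varepsilon^2]$. So we have to prove that $\varepsilon^6\le C\delta$. All constants in this section depend only on $m$.

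We follow the scheme of Bianchi and Egnell \cite{BE}. In the compactness step we use a flow to reach a prescribed distance from the optimizers, as in \cite{DEFFL}, and then an argument of Lions \cite{Lions}.

\medskip\noindent\emph{Step 1: $\delta\to0$ implies $\varepsilon\to0$.}
By \cite[Proposition 5]{FI}, for every analytic $F\not\equiv0$ with $F(0)=0$, the function $r\mapsto J\bigl(F(r\,\cdot)/\sqrt{D(F(r\,\cdot))}\bigr)$ is nonincreasing on $(0,1)$. Together with Fatou's lemma, this shows that replacing $f$ by $f(r\,\cdot)/\|f(r\,\cdot)\|_m$, $0<r\le1$, does not increase $\delta$.

Suppose that $\delta(f_n)\to0$, while $m|f_n(0)|^2\le\tau$ for some $\tau\in(0,1)$. For large $n$ we have $f_n(0)\ne0$, since otherwise $f_n/z$ is a unit vector in $\cH_{m+1}$ and $\delta(f_n)\ge\nu_0-\nu_1$. Under the above dilations, $m|f_n(0)|^2$ varies continuously and tends to $1$ as $r\downarrow0$. We may therefore assume that $m|f_n(0)|^2=\tau$.

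Along a subsequence, $f_n\to f$ weakly in $\cH_m$ and almost everywhere on $\T$. Then $m|f(0)|^2=\tau$ and $\lim\|f_n-f\|_m^2=1-\|f\|_m^2\le1-\tau$. We use the bound
\[
|f_n|^2\le(1+\eta)|f_n-f|^2+(1+\eta^{-1})|f|^2
\]
with small $\eta>0$. By H\"older's inequality, Theorem~\ref{thm:main} and \eqref{eq:allp}, the sequence $e^{|f_n|^2}$ is bounded in $L^p$ for some $p>1$. Hence $J(f)=\lim J(f_n)=e^{1/m}$. By Theorem~\ref{thm:main}, $f$ is a constant of norm $1$, which contradicts $\tau<1$.

From now on we may thus assume that $\varepsilon$ and $\delta$ are small.

\medskip\noindent\emph{Step 2: reduction to one Fourier coefficient.}
After multiplying by a phase, $f=c+g$ with $c>0$, $g=\sum_{n\ge1}a_nz^n$ and $\|g\|_m=\varepsilon$. Let
\[
W:=|f|^2-\|f\|_{L^2}^2=2c\Rea g+|g|^2-\|g\|_{L^2}^2 .
\]
This function has mean zero. Theorem~\ref{thm:main}, applied to $g/\varepsilon$, shows that $\|g\|_{L^p}=O(\varepsilon)$ and $\|e^{|W|}\|_{L^p}=O(1)$ for each fixed $p<\infty$, as $\varepsilon\to0$. Taylor's formula gives
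\[
\log\int_\T e^W\dd\mu=\frac1m\|g\|_{L^2}^2+O(\varepsilon^3),\qquad
\rho:=\frac{e^{|f|^2}}{J(f)}=1+2c\Rea g+O(\varepsilon^2)\quad\text{in }L^2 .
\]
Since $m\|f\|_{L^2}^2=1-D(g)$, we obtain
\[
\delta=\frac1m\sum_{n\ge2}(n-1)|a_n|^2+O(\varepsilon^3),\qquad\hat\rho(1)=ca_1+O(\varepsilon^2).
\]
As $\varepsilon^2=\sum_{n\ge1}(m+n)|a_n|^2$, it follows for small $\varepsilon$ that
\begin{equation}\label{eq:reduction}
\varepsilon^2\le C\bigl(|\hat\rho(1)|^2+\delta\bigr).
\end{equation}

\medskip\noindent\emph{Step 3: the bound $|\hat\rho(1)|^3\le C\sqrt\delta$.}
Let $U=\sum u_kz^k$ be associated with $\rho$ as in Section~\ref{sec:operator}, so that $u_1=\hat\rho(1)$. By Step 2, $\|U\|_{W^{1,2}(\T)}\le C$. Let $j\in\{1,2\}$ and $t=m+j$. By \eqref{eq:deficit} we have $\lambda_j-\nu_j\le\delta$. Lemma~\ref{lem:lower} thus provides a polynomial $p^*$ of degree at most $j$ with $\|p^*\|_{L^2}=1$ and $D(e^{tU}p^*)\le C\delta$. It follows that $e^{tU}p^*=\beta+O(\sqrt\delta)$ in $L^2$ for a constant $\beta$, and hence
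\[
p^*=\beta e^{-tU}+O(\sqrt\delta)\quad\text{in }L^2 .
\]
Since $\delta$ is small, $|\beta|\ge1/C$. Therefore the Taylor coefficients of $e^{-tU}$ of order greater than $j$ are $O(\sqrt\delta)$. For the coefficient of $z^2$ with $j=1$, and that of $z^3$ with $j=1,2$, this reads
\[
u_2=\frac{m+1}2u_1^2+O(\sqrt\delta),\qquad
u_3=(m+j)u_1u_2-\frac{(m+j)^2}6u_1^3+O(\sqrt\delta)\quad(j=1,2).
\]
Subtracting the two expressions for $u_3$ gives $u_1u_2=\frac{2m+3}6u_1^3+O(\sqrt\delta)$. Comparing with the expression for $u_2$, we find $\frac m6u_1^3=O(\sqrt\delta)$. In view of \eqref{eq:reduction}, this proves $\varepsilon^6\le C\delta$.

\medskip\noindent\emph{Step 4: optimality.}
Let $q:=1/m$ and $f=c(1+\eta z+b\eta^2z^2)$, where $b,\eta\in\R$ and $c>0$ is fixed by $\|f\|_m=1$. On $\T$ we have $|f|^2=s+2x\cos\theta+2y\cos2\theta$, where
\begin{gather*}
s=q-q^2\eta^2+q^2(1+q-2b^2)\eta^4+O(\eta^6),\\
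x=q\eta+q(b-1-q)\eta^3+O(\eta^5),\qquad y=qb\eta^2+O(\eta^4).
\end{gather*}
Since $J(f)$ is an even analytic function of $\eta$, expanding the exponential gives
\[
\log J(f)=s+x^2+y^2+x^2y-\frac{x^4}4+O(\eta^6)
=q-q^2\Bigl(b-1-\frac q2\Bigr)^2\eta^4+O(\eta^6).
\]
For $b=1+q/2$ we get $\delta=O(\eta^6)$, while $\varepsilon$ is comparable to $|\eta|$. \qed

\section{Proof of Theorem \ref{thm:area}}\label{sec:area}

We replace the dilations of \cite{FI} by the level sets of a Green function. These sets can have holes, and filling the holes increases the area. The auxiliary curve introduced in \cite[Lemma 4]{FI} then no longer closes up, and we have to modify its phase.

\begin{lemma}\label{lem:iso}
Let $\Omega\ni0$ be a smooth Jordan domain with $|\Omega|\ge\pi$. Then
\[
4\pi\int_\Omega(1+|z|^2)e^{|z|^2}\dd A\le\Bigl(\int_{\partial\Omega}|z|e^{|z|^2/2}\dd s\Bigr)^2 .
\]
\end{lemma}

\begin{proof}
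Let $L$ be the integral on the right. Parametrize $\partial\Omega$ positively by a $2\pi$-periodic function $w$ with $|w|e^{|w|^2/2}|w'|=L/2\pi$. Put $R:=e^{|w|^2/2}$ and $\omega:=\Ima(\overline ww')$. Then $R'^2+R^2\omega^2=(L/2\pi)^2$, and the divergence theorem gives
\[
\int_0^{2\pi}\omega\dd\theta=2|\Omega|\ge2\pi,\qquad
\int_0^{2\pi}R^2\omega\dd\theta=2\int_\Omega(1+|z|^2)e^{|z|^2}\dd A .
\]
Choose $\sigma\in(0,1]$ such that $\tilde\omega:=\frac12+\sigma(\omega-\frac12)$ has integral $2\pi$. Then $\gamma(\theta):=R(\theta)\exp(i\int_0^\theta\tilde\omega)$ is $2\pi$-periodic, and $\tilde\omega^2-\tilde\omega\le\omega^2-\omega$. Hence
\[
\frac{L^2}{2\pi}-\int_0^{2\pi}R^2\omega\dd\theta
\ge\int_0^{2\pi}\bigl(R'^2+R^2(\tilde\omega^2-\tilde\omega)\bigr)\dd\theta
=2\pi\sum_{n\in\Z}(n^2-n)|\hat\gamma(n)|^2\ge0 .\qedhere
\]
\end{proof}

Let $\Omega\ni0$ be a domain with Green function $G(z)=\log(1/|z|)+O(1)$, with pole at $0$. For $t\ge0$ let $\Omega_t:=\{G>t\}$ and $A(t):=|\Omega_t|/\pi$. Whenever $\Omega_t$ is bounded, put
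\begin{equation}\label{eq:M}
M_\Omega(t):=1+\frac1{2\pi}\int_{\Omega_t}(G-t)\,\Delta e^{|z|^2/A(t)}\dd A .
\end{equation}
If $\partial\Omega_t$ is smooth, Green's formula shows that $M_\Omega(t)=\int e^{|z|^2/A(t)}\dd\omega_t$, where $\mathrm d\omega_t=|\nabla G|\dd s/2\pi$ is the harmonic measure of $\Omega_t$ at $0$.

\begin{proposition}\label{prop:green}
If $\Omega$ is a bounded domain whose boundary consists of finitely many disjoint analytic Jordan curves, then $M_\Omega$ is nondecreasing on $[0,\infty)$.
\end{proposition}

\begin{proof}
The function $M_\Omega$ is continuous, and $G$ has finitely many critical values. So it suffices to show that $M_\Omega'(t)\ge0$ at regular values $t>0$. Since $M_\Omega$ does not change when $\Omega$ is dilated, we may assume that $A(t)=1$ at the value under consideration. By the coarea formula, $-\pi A'(t)=\int_{\partial\Omega_t}|\nabla G|^{-1}\dd s$. Differentiating \eqref{eq:M} and using the Cauchy--Schwarz inequality, we get
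\begin{align*}
M_\Omega'(t)&=-\frac2\pi\int_{\Omega_t}(1+|z|^2)e^{|z|^2}\dd A-A'(t)\int_{\partial\Omega_t}|z|^2e^{|z|^2}\dd\omega_t\\
&\ge-\frac2\pi\int_{\Omega_t}(1+|z|^2)e^{|z|^2}\dd A+\frac1{2\pi^2}\Bigl(\int_{\partial\Omega_t}|z|e^{|z|^2/2}\dd s\Bigr)^2 .
\end{align*}
By the maximum principle, $\Omega_t$ is connected. Filling its holes produces a Jordan domain of area at least $\pi$. This can only increase the area integral and decrease the boundary integral. Hence $M_\Omega'(t)\ge0$ by Lemma~\ref{lem:iso}.
\end{proof}

We now prove Theorem~\ref{thm:area}, referring to \cite{Ra} for the standard potential theory used. We may assume that $F\not\equiv0$. The domain $\Omega:=F(\D)$ has finite area, so it has a Green function $G$. Fix $t$ so large that $\Omega_t$ is a Jordan domain with analytic boundary. If $\varphi$ maps $\D$ conformally onto $\Omega_t$ with $\varphi(0)=0$, then $D(\varphi)=A(t)$. By Corollary~\ref{cor:system},
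\[
M_\Omega(t)=J\bigl(\varphi/\sqrt{A(t)}\bigr)\le e,
\]
with equality only if $\Omega_t$ is a disk centered at $0$.

Exhaust $\Omega$ by an increasing sequence of domains $\Omega^n\ni0$ as in Proposition~\ref{prop:green}. Their Green functions increase to $G$, so $M_{\Omega^n}(t)\to M_\Omega(t)$ by dominated convergence in \eqref{eq:M}. For $r<1$ and large $n$ we have $F(r\overline\D)\subset\Omega^n$. Since $|\Omega^n|\le\pi A$, the subharmonic function $e^{|z|^2/A}$ is majorized in $\Omega^n$ by the harmonic function with boundary values $e^{\pi|z|^2/|\Omega^n|}$. Composing with $F$ and using the mean value property, we obtain
\[
J\bigl(F(r\,\cdot)/\sqrt A\bigr)\le M_{\Omega^n}(0)\le M_{\Omega^n}(t).
\]
Let $n\to\infty$. The resulting bound shows that $F$ belongs to the Hardy space $H^2$. By Jensen's inequality and Fatou's lemma,
\[
J(F)\le J\bigl(F/\sqrt A\bigr)^A\le M_\Omega(t)^A\le e^A .
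\]

If equality holds, then $\Omega_t$ is a disk centered at $0$. Thus $G=\log(c/|z|)$ in $\Omega_t$ for some $c>0$, and by unique continuation in all of $\Omega$. Since $G>0$, the domain $\Omega$ lies in the disk $\{|z|<c\}$. The Green function tends to zero at all boundary points outside a polar set, so the part of $\partial\Omega$ inside this disk is polar. Such a set has zero area and does not separate the disk. Hence $A=c^2$ and $|F|^2\le A$. Now $J(F)=e^A$ forces $|F|^2=A$ almost everywhere on $\T$, so $F/\sqrt A$ is inner.

Conversely, if $F$ is $c$ times an inner function, then $A\le|c|^2$ and $J(F)=e^{|c|^2}\ge e^A$, so equality holds. \qed

\end{document}
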